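\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{note}{Note}

\numberwithin{equation}{section}

\begin{document}

\title[Orthogonal Polynomials for Root Systems in the Szeg\H{o} Class]
{Szeg\H{o}'s Theorem and the Classification of Orthogonal Polynomials
Associated with Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend Szeg\H{o}'s asymptotic formula to the polynomials obtained by
Gram-Schmidt orthogonalization along the dominance order of a root
system, for an arbitrary integrable weight function. For the simply
laced root systems of rank at least two, we then find all weight
functions with an integrable logarithm for which these polynomials are
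orthogonal. No continuity, product structure or eigenvalue equation is
assumed. The answer consists of the weight functions of Macdonald and of
Heckman and Opdam, two sieved versions of the latter, and, for $A_2$
only, the Bernstein-Szeg\H{o} weight functions of degree two.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The orthogonal polynomials of Heckman and Opdam and those of Macdonald
are attached to a root system by the same recipe \cite{HS,Mac}. One picks
a Weyl-group invariant weight function on a torus, and orthogonalizes
each symmetric monomial against those that precede it in the dominance
order. This order is only partial, so nothing in the recipe makes two
polynomials with incomparable labels orthogonal. Our aim is to find all
weight functions for which they are, assuming nothing but Szeg\H{o}'s
condition.

Let us first recall the case of one variable. An even, $\pi$-periodic
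weight function $\Delta$, with $\Delta$ and $\log\Delta$ integrable, is up
to a constant factor of the form
\begin{equation}
\Delta(x)=\frac{1}{c(e^{2ix})\,c(e^{-2ix})},
\end{equation}
where $c$ is an outer function on the unit disc with $c(0)=1$. By
Szeg\H{o}'s theorem \cite[Ch.~XII]{Sz}, the orthogonal cosine polynomials
$p_\ell(x)=2\cos\ell x+\cdots$ satisfy
\begin{equation}\label{szego}
p_\ell(x)=c(e^{-2ix})e^{i\ell x}+c(e^{2ix})e^{-i\ell x}+o(1)
\qquad(\ell\to\infty)
\end{equation}
in $L^2(\Delta)$. Here orthogonality puts no restriction on $c$. The
particular choices
\begin{equation}\label{three}
\frac{(tu;q)_\infty}{(u;q)_\infty},\qquad
\frac{1}{(1-u)^{\epsilon}(1-u^s)^{g}},\qquad
\frac{(1-t_1u)\cdots(1-t_Mu)}{1-u}
\end{equation}
for $c(u)$, where $(u;q)_k=\prod_{0\le j<k}(1-q^ju)$ and
$\epsilon\in\{0,1\}$, give the $q$-ultraspherical, the sieved
ultraspherical \cite{AAA} and the Bernstein-Szeg\H{o} polynomials.

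We prove that Eq. \eqref{szego} has an analogue for every root system and
every integrable weight function (Theorem \ref{asym:thm}), and that
asymptotic orthogonality holds exactly when the weight function
factorizes over the roots (Theorem \ref{fact:thm}). The main result is
that, for simply laced root systems of rank at least two, exact
orthogonality leaves only the functions in Eq. \eqref{three}, with
$M\le2$ for $A_2$ and $M\le1$ otherwise (Theorem \ref{class:thm}).

Plane wave asymptotics were obtained by Ruijsenaars \cite{Ru} in type $A$
and by van Diejen \cite{D1,D2} in general. These authors start from a
factorized weight function for which $(1-u)c(u)$ is holomorphic and free
of zeros on the closed disc. When $(1-u)c(u)$ is a polynomial, van Diejen,
de la Maza and Ryom-Hansen \cite{DMR} showed that the asymptotic formula
and the orthogonality are exact deep in the dominant cone. They also
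observed that orthogonality can fail near the walls. The classification
closest to ours is Kerov's \cite{Ke}. It concerns symmetric functions in
infinitely many variables, and scalar products that are assumed to be
diagonal and multiplicative in the power sums. Sieved Jack polynomials
appear, as limits of Macdonald polynomials at roots of unity, in Uglov's
work \cite{Ug}.

Section \ref{sec2} contains the statements. The first two theorems are
proved in Section \ref{sec3}. Sections \ref{sec4}--\ref{sec6} show that the
list in the third theorem is complete, and Section \ref{sec7} shows that
all its members occur.

\begin{note}
We use standard facts on root systems \cite{Bo} and on Hardy spaces of the
disc \cite{Du} without further comment.
\end{note}

\section{Gram-Schmidt polynomials for root systems}\label{sec2}
Let $\mathbf R$ be an irreducible reduced crystallographic root system
spanning a Euclidean space $\mathbf E$, with positive roots $\mathbf R_+$
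and Weyl group $W$. We write $\mathcal Q$ for the root lattice,
$\mathcal Q_+$ for the nonnegative integral span of $\mathbf R_+$,
$\mathcal P$ for the weight lattice and $\mathcal P_+$ for the dominant
weights. The characters of the torus
$\mathbb T=\mathbf E/2\pi\mathcal Q^\vee$ are
$e^\nu(x)=e^{i\langle\nu,x\rangle}$, $\nu\in\mathcal P$. All integrals are
taken with respect to normalized Haar measure. The \emph{spectrum} of
$f\in L^1(\mathbb T)$ is the set of $\nu$ with $\int fe^{-\nu}\ne0$. We put
$m_\lambda=\sum_{\nu\in W\lambda}e^\nu$, and write $\mu\preceq\lambda$ if
$\lambda-\mu\in\mathcal Q_+$.

A \emph{weight function} is a $W$-invariant function $\Delta\ge0$ on
$\mathbb T$ with $0<\int\Delta<\infty$. It defines the inner product
\begin{equation}
\langle f,g\rangle=\frac1{|W|}\int f\,\overline g\,\Delta .
\end{equation}

\begin{definition}
The \emph{Gram-Schmidt polynomials} $p_\lambda$, $\lambda\in\mathcal P_+$,
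are determined by
\begin{equation}
p_\lambda=m_\lambda+\sum_{\mu\in\mathcal P_+,\ \mu\prec\lambda}
a_{\lambda\mu}m_\mu,\qquad
\langle p_\lambda,m_\mu\rangle=0\quad\text{for }\mu\prec\lambda .
\end{equation}
They are \emph{orthogonal} if $\langle p_\lambda,p_\mu\rangle=0$ for all
$\lambda\neq\mu$.
\end{definition}

Consider the trigonometric polynomials with spectrum in $-\mathcal Q_+$
and constant term $1$. Let $C$ be the element of least norm in their
closure in $L^2(\Delta)$, and put $h=\int|C|^2\Delta$. This is the
prediction problem of Helson and Lowdenslager \cite{HL}, with a cone in
place of a half-space. We write $\lambda\to\infty$ if
$\langle\lambda,\alpha^\vee\rangle\to\infty$ for all $\alpha\in\mathbf R_+$.

\begin{theorem}[Asymptotic Formula]\label{asym:thm}
For every weight function, as $\lambda\to\infty$,
\begin{equation}
\Bigl\|p_\lambda-\sum_{w\in W}w(Ce^\lambda)\Bigr\|\to0
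\qquad\text{and}\qquad \|p_\lambda\|^2\to h .
\end{equation}
\end{theorem}

\begin{definition}
A weight function is in the \emph{Szeg\H{o} class} if $\log\Delta$ is
integrable. We then always scale it so that $\int\log\Delta=0$. A
\emph{$c$-function} is an outer function
$c(u)=\exp\sum_{k\ge1}\hat\varphi(k)u^k$, where $\varphi$ is a real, even,
integrable function of mean zero on the unit circle. Its boundary values
satisfy $|c|^2=e^\varphi$.
\end{definition}

The next theorem characterizes the product structure that is assumed in
Refs. \cite{Ru,D1,D2,DMR}.

\begin{theorem}[Factorization]\label{fact:thm}
For $\Delta$ in the Szeg\H{o} class one has $h\ge1$, and the following are
equivalent.
\begin{itemize}
\item[(a)] $\langle p_\lambda,m_{\lambda+\nu}\rangle\to0$ as
$\lambda\to\infty$, for every $\nu\in\mathcal P\setminus\mathcal Q_+$.
\item[(b)] $h=1$.
\item[(c)] There are $c$-functions $c_\alpha$, depending only on the length
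of $\alpha$, such that
\begin{equation}\label{fact}
\Delta=\prod_{\alpha\in\mathbf R_+}|c_\alpha(e^{-\alpha})|^{-2}.
\end{equation}
\end{itemize}
In this case $C=\prod_{\alpha\in\mathbf R_+}c_\alpha(e^{-\alpha})$.
\end{theorem}

For a simply laced root system there is a single $c$-function, and exact
orthogonality determines it up to finitely many parameters.

\begin{theorem}[Classification]\label{class:thm}
Let $\mathbf R$ be simply laced of rank at least two, and let $\Delta$ be a
weight function in the Szeg\H{o} class. The Gram-Schmidt polynomials are
orthogonal if and only if
$\Delta=\prod_{\alpha\in\mathbf R_+}|c(e^{-\alpha})|^{-2}$, where
\begin{itemize}
\item[(I)] $c(u)=(tu;q)_\infty/(u;q)_\infty$ with $q,t\in(-1,1)$; or
\item[(II)] $c(u)=(1-u)^{-\epsilon}(1-u^s)^{-g}$ with
$\epsilon\in\{0,1\}$, $s\in\{1,2,\ldots\}$ and $g\in\mathbb R$; or
\item[(III)] $\mathbf R=A_2$ and $c(u)=(1-t_1u)(1-t_2u)/(1-u)$, with
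$t_1,t_2$ real or complex conjugate, $|t_2|<1$, and either $|t_1|<1$ or
$t_1=1$.
\end{itemize}
\end{theorem}

Family (I) is Macdonald's. In family (II) the exponent $g$ is restricted
only by the integrability of $\Delta$, and $s=1$ gives the Heckman-Opdam
polynomials.

\begin{remark}{\em i.}
Szeg\H{o}'s condition cannot simply be omitted. For $A_2$, let $\zeta$ be
the character of a three-dimensional representation. Any weight function
whose image in the $\zeta$-plane is a rotation invariant measure on the
disc $|\zeta|\le1$ has orthogonal Gram-Schmidt polynomials, because the
monomials $\zeta^m\bar\zeta^{\,n}$ with $m-n$ fixed form a chain in the
dominance order.
\end{remark}

\begin{remark}{\em ii.}
We do not classify the orthogonal systems for root systems with two root
lengths, where further families such as Koornwinder's \cite{Ko} enter. The
proof does show that, for any $\mathbf R$, orthogonality forces $c_\alpha$
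to be one of the functions in (I)--(III) whenever $\alpha$ belongs to a
subdiagram of type $A_2$.
\end{remark}

\section{Asymptotics and Factorization}\label{sec3}
We shall also need limits in which $\lambda$ stays near some of the walls.
Fix a set $J$ of simple roots, with root system $\mathbf R_J$, Weyl group
$W_J$ and root lattice $\mathcal Q_J$. Let $\omega$ run through the dominant
weights orthogonal to $J$, and write $\omega\to\infty$ if
$\langle\omega,\alpha^\vee\rangle\to\infty$ for all simple $\alpha\notin J$.
For $W_J$-invariant $F\in L^2(\Delta)$ put
$S_\omega F=\sum_{w\in W/W_J}w(e^\omega F)$. By the Riemann-Lebesgue lemma,
\begin{equation}\label{RL}
\langle S_\omega F,S_\omega F'\rangle
=\frac1{|W_J|}\sum_{w\in W/W_J}\int F\,\overline{wF'}\,
e^{\omega-w\omega}\Delta
\ \longrightarrow\ \frac1{|W_J|}\int F\,\overline{F'}\Delta .
\end{equation}
For $\mu\in\mathcal P_+$, let $\mathcal K_\mu$ be the affine space of
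$W_J$-invariant trigonometric polynomials with spectrum in
$\mu-\mathcal Q_+$ in which $e^\mu$ has coefficient $1$. Let $F_\mu$ be the
element of least norm in the closure of $\mathcal K_\mu$ in $L^2(\Delta)$.

\begin{proposition}[Asymptotics along a Face]\label{face:prp}
As $\omega\to\infty$, one has
$\|p_{\mu+\omega}-S_\omega F_\mu\|\to0$.
\end{proposition}
\begin{proof}
Put $H=|W_J|^{-1}\int|F_\mu|^2\Delta$, so that $\|S_\omega F_\mu\|^2\to H$.
If $F\in\mathcal K_\mu$ and $\omega$ is large, then $S_\omega F$ equals
$m_{\mu+\omega}$ plus lower monomials. Among such polynomials
$p_{\mu+\omega}$ has the least norm, so Eq. \eqref{RL} gives
$\limsup\|p_{\mu+\omega}\|^2\le H$. By minimality,
$\int F_\mu\overline F\Delta=|W_J|H$ for all $F\in\mathcal K_\mu$. The choice
$F=e^{-\omega}p_{\mu+\omega}$ yields
$\langle S_\omega F_\mu,p_{\mu+\omega}\rangle=H$. Hence
$\limsup\|p_{\mu+\omega}-S_\omega F_\mu\|^2\le H-2H+H=0$.
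\end{proof}

Theorem \ref{asym:thm} is the case $J=\emptyset$, $\mu=0$.

Suppose next that $\Delta$ has the form \eqref{fact}. Let $C_J$ and $C^J$ be
the products of $c_\alpha(e^{-\alpha})$ over the positive roots inside and
outside $\mathbf R_J$, respectively, and put $\Delta_J=|C_J|^{-2}$. Define
$\langle\cdot,\cdot\rangle_J$ and $p^J_\mu$ as in Section \ref{sec2}, with
$W$, $\mathcal Q_+$, $\Delta$ replaced by $W_J$,
$\mathcal Q_+\cap\mathcal Q_J$, $\Delta_J$. Up to a $W_J$-invariant
exponential factor, the $p^J_\mu$ are the Gram-Schmidt polynomials of
$\mathbf R_J$.

\begin{proposition}[Passage to Subsystems]\label{levi:prp}
For a weight function of the form \eqref{fact}, $\Delta_J$ is integrable
and $F_\mu=C^Jp^J_\mu$. As $\omega\to\infty$,
\begin{equation}\label{levi}
\langle p_{\mu+\omega},p_{\nu+\omega}\rangle\to
\langle p^J_\mu,p^J_\nu\rangle_J
\qquad\text{and}\qquad
e^{-\omega}p_{\mu+\omega}\to C^Jp^J_\mu .
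\end{equation}
The second limit holds coefficientwise, with $C^J$ expanded as a power
series.
\end{proposition}
\begin{proof}
For $c=c_\alpha$, let $c^\pm_k$ be the outer function with modulus
$\min(|c|^{\pm1},k)$ that is positive at $0$. The quotients
$c_k^\pm/c^{\pm1}$ are bounded by $1$ and tend to $1$ at the origin. Hence
they tend to $1$ in $H^2$, and almost everywhere on the circle along a
subsequence. We use these truncations with dominated convergence.

First, $\prod_{\alpha\in\mathbf R_+}c^-_{\alpha,k}(e^{-\alpha})$ tends to
$1/(C_JC^J)$ in $L^2(\mathbb T)$. So the Fourier series of this function is
its power series, and has spectrum in $-\mathcal Q_+$. Projecting onto the
frequencies in $\mathcal Q_J$ gives the same statements for $1/C_J$. In
particular $\Delta_J=|C^J|^2\Delta$ is integrable.

Next, products of Fej\'er means of the $c^+_{\alpha,k}$,
$\alpha\in\mathbf R_+\setminus\mathbf R_J$, approximate $C^J$ in
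$L^2(\Delta)$, with constant terms tending to $1$. Thus $C^Jp^J_\mu$ lies in
the closure of $\mathcal K_\mu$. For $F\in\mathcal K_\mu$, let $F^J$ be the
part of $F$ with spectrum in $\mu+\mathcal Q_J$. The spectrum of
$p^J_\mu\Delta_J$ lies in this coset. Truncating $1/C^J$, we therefore get
\[
\int C^Jp^J_\mu\,\overline F\Delta
=\int p^J_\mu\,\overline{F/C^J}\,\Delta_J
=\int p^J_\mu\,\overline{F^J}\Delta_J=\int|p^J_\mu|^2\Delta_J .
\]
This does not depend on $F$, so $C^Jp^J_\mu=F_\mu$.

The first limit now follows from Proposition \ref{face:prp} and Eq.
\eqref{RL}. That proposition and the Riemann-Lebesgue lemma also show that
$e^{-\omega}p_{\mu+\omega}/(C_JC^J)$ tends weakly to $p^J_\mu/C_J$ in
$L^2(\mathbb T)$. Multiplication by the power series $C_JC^J$ gives the
second limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fact:thm}]
For $\xi\in\mathcal Q^\vee$, let $M_\xi f(x)$ be the mean of $f(x+y\xi)$ over
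$0\le y\le2\pi$. If $f\in L^1(\mathbb T)$ has spectrum in $-\mathcal Q_+$ and
mean $1$, and $\xi$ is strictly dominant, then Jensen's inequality for
$H^1$ gives
\begin{equation}\label{jensen}
M_\xi\log|f|\ge0\quad\text{a.e.},\qquad\text{and so}\qquad\int\log|f|\ge0 .
\end{equation}
Choose trigonometric polynomials $f_k$ of this kind with $f_k\to C$ in
$L^2(\Delta)$, and put $X_k=|f_k|^2\Delta$. Then $\int\log X_k\ge0$ and
$\int X_k\to h$, whence $h\ge1$.

By Theorem \ref{asym:thm} and Eq. \eqref{RL},
$\langle p_\lambda,m_{\lambda+\nu}\rangle\to\int Ce^{-\nu}\Delta$. So (a) says
that $C\Delta$ has spectrum in $\mathcal Q_+$.

(a)$\Rightarrow$(b). The function $|C|^2\Delta=\lim\overline{f_k}C\Delta$ is
real and has spectrum in $\mathcal Q_+$, so it equals the constant $h$. Now
Eq. \eqref{jensen} applies to $f=\overline C\Delta/h$, for which
$|f|^2=\Delta/h$. This gives $h\le1$.

(b)$\Rightarrow$(c). The integrals of the nonnegative functions
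$X_k-1-\log X_k$ tend to zero. Hence $\log X_k\to0$ in $L^1$, that is,
$\log|f_k|^2\to-\log\Delta$. It follows that $\log\Delta$ has spectrum in
$\mathcal Q$, and that $M_\xi\log\Delta\le0$ for strictly dominant $\xi$.
Since $\int\log\Delta=0$, we get $M_\xi\log\Delta=0$, and by $W$-invariance
this holds for every regular $\xi\in\mathcal Q^\vee$. A vector of
$\mathcal Q$ that is not proportional to a root is orthogonal to some such
$\xi$. So the spectrum of $\log\Delta$ consists of nonzero integer multiples
of roots. Averaging $-\log\Delta$ over the kernel of $e^\alpha$ produces an
integrable function $\varphi_\alpha(e^{-\alpha})$ of mean zero, and
$-\log\Delta=\sum_{\alpha\in\mathbf R_+}\varphi_\alpha(e^{-\alpha})$. By
$W$-invariance, $\varphi_\alpha$ is even and depends only on the length of
$\alpha$.

(c)$\Rightarrow$(a). Proposition \ref{levi:prp} with $J=\emptyset$ gives the
product formula for $C$. Its proof shows that $C\Delta=1/\overline C$ has
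spectrum in $\mathcal Q_+$.
\end{proof}

\section{Pieri Formulas}\label{sec4}
In Sections \ref{sec4}--\ref{sec6} we take $\mathbf R$ and $\Delta$ as in
Theorem \ref{class:thm} and assume orthogonality. Then
$\langle p_\lambda,m_\mu\rangle=0$ unless $\mu\succeq\lambda$, so $\Delta$
factorizes, with a single $c$-function $c$. By Proposition \ref{levi:prp},
$1/c\in H^2$, and the polynomials with the same $c$-function are orthogonal
for $A_2$, and also for $A_3$ if the rank is at least three. (Labels that
are incongruent modulo the root lattice give orthogonal polynomials for
any factorized weight function.)

We realize type $A_{r-1}$ in the space $\Lambda_r$ of symmetric Laurent
polynomials in $z_1,\ldots,z_r$, with the weight function
$\Delta_r=\prod_{i\ne j}c(z_i/z_j)^{-1}$ on $|z_1|=\cdots=|z_r|=1$. The
$p_\lambda$ are then homogeneous and labeled by nonincreasing
$\lambda\in\mathbb Z^r$. They have real coefficients, since $\Delta_r$ is
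invariant under $z\mapsto z^{-1}$. We write $E_k$ for the elementary
symmetric polynomials, $V=\prod_{i<j}(z_i-z_j)$, and $\Lambda_r^{<n}$ for
the subspace in which all exponents are less than $n$. By orthogonality,
$p_\lambda\perp\Lambda_r^{<\lambda_1}$.

For $r=2$ put $\pi_{m,n}=p_{(m+n,n)}$, where $m\ge0$ and $n\in\mathbb Z$. The
three-term recurrence reads
\begin{equation}\label{ttr}
E_1\pi_{m,n}=\pi_{m+1,n}+A_m\pi_{m-1,n+1},\qquad E_2\pi_{m,n}=\pi_{m,n+1},
\end{equation}
with $A_0=0$ and $A_m>0$ for $m\ge1$. Write
$\pi_m(u)=\pi_{m,0}(u,1)=1+\gamma_mu+\cdots$. Proposition \ref{levi:prp} for
$A_1$ and Eq. \eqref{ttr} give
\begin{equation}\label{rank1}
\pi_m(u)\to c(u)\ \text{ coefficientwise},\qquad
a_m:=A_m-1=\gamma_m-\gamma_{m+1}.
\end{equation}
In particular the series $\sum a_m$ converges.

For $r=3$ and $m,n\ge0$, put $p_{m,n}=p_\lambda$ with $\lambda=(m+n,n,0)$. We
always write $N=m+n$. Let $h_{m,n}=\|p_{m,n}\|^2$, and let $\gamma_{m,n}$ be
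the coefficient of $z^\lambda z_2/z_1$ in $p_{m,n}$.

\begin{proposition}[Pieri Formulas]\label{pieri:prp}
On the subtorus $E_3=1$,
\begin{subequations}
\begin{align}
E_1p_{m,n}&=p_{m+1,n}+A_{m,n}p_{m-1,n+1}+D_{n,m}p_{m+2,n-2}
+B_{m,n}p_{m,n-1},\label{pieri1}\\
E_2p_{m,n}&=p_{m,n+1}+A_{n,m}p_{m+1,n-1}+D_{m,n}p_{m-2,n+2}
+B_{n,m}p_{m-1,n}.\label{pieri2}
\end{align}
\end{subequations}
The coefficients are real, vanish when they multiply a polynomial with a
negative index, and satisfy
\begin{gather}
A_{m,n}=1+\gamma_{m,n}-\gamma_{m+1,n},\qquad
D_{m,n}=\gamma_{m,n}-\gamma_{m,n+1},\label{AD}\\
B_{m,n+1}=h_{m,n+1}/h_{m,n},\qquad
A_{m+1,n}h_{m,n+1}=A_{n+1,m}h_{m+1,n}.\label{adj}
\end{gather}
As $n\to\infty$ with $m$ fixed, $A_{m,n}\to A_m$, $A_{n,m}\to1$ and
$B_{m,n}\to1$. For large $N$, the $A_{m,n}$ with $m\ge1$ are bounded above
and below by positive constants, and
\begin{equation}\label{xi}
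D_{m,n}=\xi_NA_{m,n}A_{m-1,n+1}\quad(m\ge1),\qquad\text{where }\xi_N\to0 .
\end{equation}
\end{proposition}
\begin{proof}
If $\langle E_1p_\lambda,p_\mu\rangle=\langle
p_\lambda,\overline{E_1}p_\mu\rangle\ne0$, then
$\lambda+(0,0,1)\preceq\mu\preceq\lambda+(1,0,0)$. This leaves the four terms
of Eq. \eqref{pieri1}. Eq. \eqref{pieri2} follows by complex conjugation,
which interchanges $E_1$ with $E_2$ and $p_{m,n}$ with $p_{n,m}$. Eq.
\eqref{AD} compares subleading coefficients, and Eq. \eqref{adj} expresses
that $E_2$ is the adjoint of $E_1$.

By Proposition \ref{levi:prp}, if $n\to\infty$ with $m$ fixed, then
$\gamma_{m,n}\to\gamma_m$ and $h_{m,n}$ has a positive limit. If
$m\to\infty$, then $\gamma_{m,n}\to c'(0)$, whether $n$ is fixed or tends to
infinity, and hence uniformly in $n$. This gives the limits and the bounds.
Finally, the coefficient of $p_{m-3,n+3}$ in
$E_1E_2p_{m,n}=E_2E_1p_{m,n}$ yields
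$D_{m,n}A_{m-2,n+2}=A_{m,n}D_{m-1,n+1}$. So
$D_{m,n}/(A_{m,n}A_{m-1,n+1})$, $m\ge2$, depends only on $N$, and taking
$m=2$ shows that it tends to zero.
\end{proof}

Put $v_{m,n}=B_{m,n+1}$. For large $n$ we obtain the three relations
\begin{subequations}
\begin{gather}
A_{m,n+1}-A_{m,n}=D_{m+1,n}-D_{m,n},\label{E1}\\
\frac{v_{m,n}}{v_{m-1,n+1}}
=\frac{A_{m,n+1}\,A_{n+1,m-1}}{A_{m,n}\,A_{n+2,m-1}}\qquad(m\ge1),\label{E2}\\
\begin{aligned}
v_{m,n}-v_{m,n-1}={}&\frac{A_{m+1,n}v_{m,n}}{A_{n+1,m}}-A_{m+1,n-1}A_{n,m}\\
&-A_{m,n}\Bigl(\frac{v_{m-1,n}}{A_{n+1,m-1}}-A_{n+1,m-1}\Bigr)+O(\xi_N^2).
\end{aligned}\label{E3}
\end{gather}
\end{subequations}
The first follows from Eq. \eqref{AD} and holds for all $m,n$. The second
follows from Eq. \eqref{adj}. The third is the coefficient of $p_{m,n}$ in
$E_1E_2p_{m,n}=E_2E_1p_{m,n}$, after the substitution
$B_{n,m}=A_{m,n}v_{m-1,n}/A_{n+1,m-1}$. Here and below, terms with a factor
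$A_{0,n}$ or $A_0$ are omitted.

\section{The Pearson Equation}\label{sec5}
We now linearize Eqs. \eqref{E1}--\eqref{E3} at $n=\infty$, and deduce a
first order equation for $c$. No rate of convergence is known in advance, so
we rescale by
\[
\sigma_n=|\xi_n|+|A_{n+1,0}-A_{n,0}|+|v_{0,n}-A_{n,0}^2| ,
\]
which tends to zero. The linearized system has unknowns $d_N$, $\beta_n$,
$\eta^N_m$, where $m\ge0$ and $n,N\in\mathbb Z$. With $N=m+n$, it reads
\begin{subequations}
\begin{gather}
\eta^N_m-\eta^N_{m-1}=d_{N+1}a_{m+1}-d_Na_{m-1}\qquad(m\ge1),\label{L1}\\
\begin{aligned}
A_{m+1}(\eta^N_{m+1}-\beta_n-2d_N)&-A_m(\eta^{N-1}_{m-1}-\beta_{n+1}-2d_N)\\
&=\beta_{n+1}-\beta_n+\eta^N_m-\eta^{N-1}_m\qquad(m\ge0).
\end{aligned}\label{L2}
\end{gather}
\end{subequations}
The shift $\tau$, which raises $n$ and $N$ by one, acts on the complex
solutions $X=(d,\beta,\eta)$. It fixes the constant solution
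$X_0=(0,1,1)$.

\begin{lemma}\label{lin:lem}
Suppose that $\limsup\sigma_n^{1/n}>0$. Then there is a solution
$X\notin\mathbb CX_0$ such that either $\tau X=qX$ with $0<|q|\le1$ and
$q\ne1$, or $\tau X=X+\theta X_0$ with $\theta\in\mathbb C$. If $\xi_N=0$ for
all large $N$, one can take $d=0$.
\end{lemma}
\begin{proof}
Put $\bar\sigma_n=\max_{j\ge n}\sigma_j$, and choose $K>1$ such that
$K^n\bar\sigma_n$ is unbounded. This sequence exceeds all its earlier terms
for infinitely many $n$. If it does so at $n$ and $\sigma_n<\bar\sigma_n$,
then it does so at $n+1$. Hence there are $n_k\to\infty$ with
\[
\sigma_{n_k+j}\le\sigma_{n_k},\qquad
\sigma_{n_k-j}\le K^j\sigma_{n_k}\qquad(j\ge0).
\]
Let $\ell_k=A_{n_k,0}$, so that $\ell_k\to1$. For fixed $m\ge0$ and
$n\in\mathbb Z$, the quotients
\[
\frac{\xi_{n_k+N}}{\sigma_{n_k}},\qquad
\frac{A_{n_k+n,m}-\ell_k}{\sigma_{n_k}},\qquad
\frac{v_{m,n_k+n}-\ell_k^2}{\sigma_{n_k}}
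\]
are bounded in $k$. For $m=0$ this follows from the definition of
$\sigma_n$, and for larger $m$ from Eqs. \eqref{xi}, \eqref{E1} and
\eqref{E2}. Pass to a subsequence along which they all converge, and call
the first limit $d_N$. By Eq. \eqref{E1} with $m$ and $n$ interchanged, the
second limit has the form $\beta_n+d_N$. Write the third as
$\beta_{n+1}+\eta^N_m$. Eq. \eqref{E1} also gives
\[
(A_{m,n_k+n+1}-A_{m,n_k+n})/\sigma_{n_k}\to
A_m(d_{N+1}A_{m+1}-d_NA_{m-1}).
\]
With this, Eq. \eqref{E2} becomes Eq. \eqref{L1} in the limit, and Eq.
\eqref{E3} becomes Eq. \eqref{L2}. Call the resulting solution $X_1$.

The limit of $\sigma_{n_k+j}/\sigma_{n_k}$ is a sum of the moduli of three
linear forms in $\tau^jX_1$. It equals $1$ for $j=0$ and is at most $1$ for
$j\ge0$. The solutions on which these forms and all their translates vanish
are the multiples of $X_0$. Thus $X_1\notin\mathbb CX_0$.

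By Eq. \eqref{L1}, a solution is determined by the three sequences $d$,
$\beta$, $\eta_0$. Eq. \eqref{L2} is a system for these sequences, given by a
matrix with three columns over $\mathbb C[\tau,\tau^{-1}]$. If $\xi_N$
vanishes for large $N$, we add the equation $d=0$. If the matrix has rank
less than three, there is a nonzero solution with $\tau X=\frac12X$.
Otherwise a nonzero minor annihilates all solutions, so these form a
finite-dimensional space. In its quotient by $\mathbb CX_0$, the image of
$X_1$ is nonzero and has a bounded forward orbit. So $\tau$ has an
eigenvalue $q$ there with $0<|q|\le1$. An eigenvector lifts to a solution of
the first kind if $q\ne1$, and of the second kind if $q=1$.
\end{proof}

\begin{proposition}[Pearson Equation]\label{pearson:prp}
Suppose that $\limsup\sigma_n^{1/n}>0$. Then either
\begin{subequations}
\begin{equation}\label{Pq}
(1-u)c(u)=\phi(u)c(qu),\qquad 0<|q|\le1,\quad q\ne1,
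\end{equation}
for a polynomial $\phi$ of degree at most two, or
\begin{equation}\label{P1}
c(u)=(1-u)^{-g}e^{\kappa u},\qquad g,\kappa\in\mathbb R .
\end{equation}
\end{subequations}
If $\xi_N=0$ for all large $N$, this holds with $\deg\phi\le1$ or
$\kappa=0$, respectively.
\end{proposition}
\begin{proof}
To any solution $X$ we attach two operators on $\Lambda_2$:
\begin{align*}
\Gamma\pi_{m,n}&=d_{N+1}\pi_{m+2,n-1}+(\beta_{n+1}+\eta^N_m)\pi_{m,n}
+d_NA_mA_{m-1}\pi_{m-2,n+1},\\
\Gamma'\pi_{m,n}&=d_{N+1}\pi_{m+3,n-1}+(\eta^N_{m+1}+d_Na_m)\pi_{m+1,n}
+A_m(\beta_{n+1}+d_N)\pi_{m-1,n+1}.
\end{align*}
The operators attached to $\tau X$ are $\tau\Gamma=E_2^{-1}\Gamma E_2$ and
$\tau\Gamma'=E_2^{-1}\Gamma'E_2$. Those attached to $X_0$ are multiplication
by $2$ and by $E_1$. We claim that
\begin{equation}\label{comm}
\Gamma E_1-E_1\Gamma=\tau\Gamma'-\Gamma',\qquad
\Gamma'E_1-E_1\,\tau\Gamma'=E_2(\Gamma-\tau\Gamma).
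\end{equation}
Apply both sides to $\pi_{m,n}$ and use Eqs. \eqref{ttr} and \eqref{L1}. In
the first identity, the coefficients of $\pi_{m+3,n-1}$, $\pi_{m+1,n}$ and
$\pi_{m-1,n+1}$ are on both sides
\begin{gather*}
d_{N+2}-d_{N+1},\qquad \eta^{N+1}_{m+1}-\eta^N_{m+1}+(d_{N+1}-d_N)a_m,\\
A_m(\beta_{n+2}-\beta_{n+1}+d_{N+1}-d_N).
\end{gather*}
In the second, the coefficients of $\pi_{m+2,n}$ and $\pi_{m-2,n+2}$ are
$d_{N+1}-d_{N+2}$ and $(d_N-d_{N+1})A_mA_{m-1}$, and the equality of the
coefficients of $\pi_{m,n+1}$ is Eq. \eqref{L2} with $n+1$ in place of $n$.
All other coefficients vanish. This proves Eq. \eqref{comm}.

Now take $X$ from Lemma \ref{lin:lem} and put $Y=\Gamma'-z_2\Gamma$. Since
$\Gamma$ and $\Gamma'$ take symmetric values, $Y$ determines them, and hence
determines $X$. In $Y1$ the terms $z_2^2/z_1$ cancel. So
$Y1=-z_2\phi(z_1/z_2)$ for a polynomial $\phi$ of degree at most two, and of
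degree at most one if $d=0$. The sequence $d_m$, $m\ge0$, is bounded. By Eq.
\eqref{rank1} we therefore have, coefficientwise as $m\to\infty$,
\begin{equation}\label{Ylim}
(Y\pi_{m,0})(u,1)=\eta^m_m\bigl(\pi_{m+1}(u)-\pi_m(u)\bigr)
-\beta_1(1-u)c(u)+o(1).
\end{equation}
Also, $\eta^0_m$ is bounded, by Eq. \eqref{L1} and the convergence of
$\sum a_m$.

Suppose that $\tau X=qX$. Eq. \eqref{comm} gives $YE_1=(qz_1+z_2)Y$, and
$YE_2=qE_2Y$. Hence
\[
Yf=-z_2\phi(z_1/z_2)f(qz_1,z_2)\qquad(f\in\Lambda_2),
\]
and $\phi\ne0$. Since $\eta^m_m=q^m\eta^0_m$ is bounded, Eq. \eqref{Ylim}
yields $\beta_1(1-u)c(u)=\phi(u)c(qu)$. So $\beta_1\ne0$, and Eq. \eqref{Pq}
follows upon rescaling $\phi$.

Suppose that $\tau X=X+\theta X_0$. Now $YE_1-E_1Y=\theta z_1(z_1-z_2)$ and
$YE_2-E_2Y=\theta E_2(z_1-z_2)$. Hence
\[
Yf=\theta z_1(z_1-z_2)\,\partial f/\partial z_1-z_2\phi(z_1/z_2)f .
\]
Thus the left-hand side of Eq. \eqref{Ylim} converges. As
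$\eta^m_m=\eta^0_m+\theta m$, so does $\theta m(\pi_{m+1}-\pi_m)$. Its limit is
zero, because $\pi_m$ converges and the harmonic series diverges. We conclude
that
\[
\theta u(1-u)c'(u)=\bigl(\beta_1(1-u)-\phi(u)\bigr)c(u).
\]
If $\theta=0$, then $Y$ is multiplication by $\beta_1(z_1-z_2)$, so
$X=\beta_1X_0$, which is excluded. Therefore $(1-u)c'/c$ is a polynomial of
degree at most one, and a constant if $d=0$. This is Eq. \eqref{P1}.
\end{proof}

\section{Completeness of the List}\label{sec6}
Three cases need further work: a quadratic $\phi$ or a nonzero $\kappa$, a
value of $q$ on the unit circle, and $\sigma_n^{1/n}\to0$. For the first we
return to three variables, and use operators modeled on Macdonald's
difference operator.

\begin{proposition}[Vanishing]\label{van:prp}
Suppose that Eq. \eqref{Pq} holds with $|q|<1$ and $\deg\phi=2$, or that Eq.
\eqref{P1} holds with $\kappa\ne0$. Then $\xi_N=0$ for all large $N$.
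\end{proposition}
\begin{proof}
Let $\mathcal I_N$ be the space of symmetric polynomials in $z_1,z_2,z_3$,
without negative powers, that are orthogonal to $\Lambda_3^{<N}$. It is
spanned by the $p_\lambda$ with $\lambda_1\ge N$ and $\lambda_3\ge0$. Let
$I_N\subset\mathbb C[E_1,E_2]$ be its image under $z_3\mapsto0$. By Eqs.
\eqref{pieri1} and \eqref{pieri2}, made homogeneous with the aid of $E_3$,
this is an ideal. The images of the $p_{m,n}$ with $m+n=N$ form a basis of
$I_N/I_{N+1}$. For large $N$, $E_1$ acts on this quotient as a shift with the
nonzero weights $A_{m,n}$, and $E_2$ acts as $\xi_NE_1^2$ by Eq. \eqref{xi}.

It suffices to find a nonzero polynomial $f(E_1,E_2)$, homogeneous in $z$,
such that $fI_N\subset I_{N+1}$ for all $N$. Indeed, then $f(1,\xi_N)=0$ for
large $N$, and $\xi_N\to0$.

We take transposes with respect to the bilinear form
$\int f_1(z)f_2(z^{-1})\Delta_3$, for which $\Lambda_3^{<N}$ has the same
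orthogonal complement. Let $\mathcal D$ be an operator on $\Lambda_3$ whose
transpose preserves every $\Lambda_3^{<N}$, and such that $E_3\mathcal D$
preserves polynomials. Then
$E_3\mathcal D\,\mathcal I_N\subset\mathcal I_{N+1}$.

In case \eqref{P1}, let $\mathcal D$ be the transpose of
$\sum_i\partial/\partial z_i$. Integration by parts gives
\[
\mathcal D=\sum_iz_i^2\frac{\partial}{\partial z_i}+(1+2g+3\kappa)E_1
-\kappa\Bigl(\sum_iz_i^2\Bigr)\Bigl(\sum_iz_i^{-1}\Bigr).
\]
This is valid for large $g$, and so by analytic continuation whenever
$\Delta_3$ is integrable. At $z_3=0$, the operator $E_3\mathcal D$ becomes
multiplication by $f=-\kappa z_1z_2(z_1^2+z_2^2)$, as required.

In case \eqref{Pq}, the function $1/c\in H^2$ is meromorphic in $\mathbb C$,
hence holomorphic on the closed unit disc. Put
$\psi(u)=\phi(u)/(1-u)=c(u)/c(qu)$, let $T_i$ replace $z_i$ by $qz_i$, and
define
\[
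\mathcal D_k=\sum_{i=1}^3z_i^k\prod_{j\ne i}\psi(z_i/z_j)\,T_i,\qquad
\mathcal B_k=z_1^k\psi(z_1/z_2)T_1+z_2^k\psi(z_2/z_1)T_2 .
\]
These operators preserve $\Lambda_3$ and $\Lambda_2$, as the poles cancel by
symmetry. The product
\[
\Delta_3\prod_{j=2,3}\psi(z_1/z_j)
=\Delta_2(z_2,z_3)\prod_{j=2,3}\frac1{c(qz_1/z_j)\,c(z_j/z_1)}
\]
is holomorphic for $1\le|z_1|\le1/|q|$. The substitution $z_1\mapsto z_1/q$
therefore shows that the transpose of $\mathcal D_k$ is
$q^{-k}\mathcal D_{-k}$. Since $\psi(0)=1$ and $\psi$ grows linearly at
infinity, $\mathcal D_{-k}$ preserves $\Lambda_3^{<N}$ for $k\ge2$. For the
same reason $E_3\mathcal D_k$ preserves polynomials, and at $z_3=0$ it becomes
a nonzero multiple of $E_2\mathcal B_{k+1}$. Hence
$E_2\mathcal B_kI_N\subset I_{N+1}$ for $k\ge3$.

In the following combination the terms with $T_1^2$ and $T_2^2$ cancel. With
$u=z_1/z_2$,
\[
E_2\mathcal B_3E_2\mathcal B_4-qE_2\mathcal B_4E_2\mathcal B_3
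=q^2E_2^6\,\frac{\phi(u)\phi(\frac1{qu})-\phi(\frac1u)\phi(\frac uq)}
{z_1-z_2}\,T_1T_2 .
\]
The coefficient of $u^2$ in the numerator is $1-q^{-2}$ times the leading
coefficient of $\phi$, so it is not zero. Since $T_1T_2I_N=I_N$, the factor
in front of $T_1T_2$ is the required polynomial $f$.
\end{proof}

The next proposition deals with roots of unity.

\begin{proposition}[Sieved Weight Functions]\label{sieve:prp}
Suppose that $(1-u)^\epsilon c(u)$ is a function of $u^s$, where
$\epsilon\in\{0,1\}$ and $s\ge2$. Then either $a_m=0$ for all large $m$, or
$c$ belongs to family \textup{(II)}.
\end{proposition}
\begin{proof}
For $\lambda=(m+n,n,0)$ put $\nu=\lambda+\epsilon(2,1,0)$, and write
\[
V^\epsilon p_{m,n}=z^\nu\Bigl(1+(\gamma_{m,n}-\epsilon)\frac{z_2}{z_1}
+(\gamma_{n,m}-\epsilon)\frac{z_3}{z_2}+\chi_{m,n}\frac{z_3}{z_1}
+\cdots\Bigr).
\]
Here $\chi_{m,n}=\chi_{n,m}$. The function $\Delta_3/|V|^{2\epsilon}$ depends
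only on the $z_i^s$. So two symmetric monomials (if $\epsilon=0$) or two Weyl
characters (if $\epsilon=1$) are orthogonal unless their vectors $\nu$ agree
modulo $s$ up to a permutation. Hence every exponent in $V^\epsilon p_{m,n}$
is congruent to a permutation of $\nu$. With congruences taken modulo $s$,
this gives
\[
\gamma_{m,n}=\epsilon\ \text{ unless }m\equiv1-\epsilon,\qquad
\chi_{m,n}=0\ \text{ unless }N\equiv1-2\epsilon .
\]
By Eq. \eqref{AD}, $D_{m,n}$ vanishes identically for $m=2$ or for $m=3$. So
for large $N$ we have $\xi_N=0$, and therefore $D_{m,n}=0$,
$\gamma_{m,n}=\gamma_m$ and $A_{m,n}=A_m$. Eq. \eqref{adj} then shows that
$B_{m,n}=(1+\rho_N)A_n$, where $\rho_N$ depends only on $N$.

Put $f_m=\gamma_m-\epsilon$, so that $a_m=f_m-f_{m+1}$. Multiply Eq.
\eqref{pieri1} by $V^\epsilon$ and compare the coefficients of $z^\nu z_3$:
\[
1+f_n+\chi_{m,n}=\chi_{m+1,n}+A_mf_{n+1}+B_{m,n}.
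\]
For large $N\equiv1-2\epsilon$ this reads
$\chi_{m,n}=\rho_NA_n+a_mf_{n+1}$. By the symmetry of $\chi_{m,n}$,
\[
\rho_N(a_n-a_m)=a_nf_{m+1}-a_mf_{n+1}.
\]
Take $m=sk+1-\epsilon$ and $n=sl-\epsilon$, and put $F_k=f_{sk+1-\epsilon}$. We
obtain numbers $\varrho_j$ such that
\begin{equation}\label{cauchy}
\varrho_{k+l}(F_k+F_l)=F_kF_l\qquad(k,l\ge0,\ k+l\text{ large}).
\end{equation}
Moreover, $F_0=1-2\epsilon$. Also $F_k\to0$, since $f_m$ converges and
vanishes infinitely often.

Let $Z=\{k\mid F_k\ne0\}$. If $Z$ is finite, then $a_m=0$ for large $m$.
Suppose that $Z$ is infinite. The case $k=0$ of Eq. \eqref{cauchy} shows that
a large $l$ lies in $Z$ exactly when $\varrho_l\ne0$. Hence, if $k+l$ is large
and two of the numbers $k$, $l$, $k+l$ lie in $Z$, then so does the third,
and
\[
1/F_k+1/F_l=1/F_0+1/F_{k+l}.
\]
Adding a large element of $Z$ removes the restriction on $k+l$. So $Z$
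consists of all nonnegative multiples of some $j\ge1$, and $1/F_k$ is a
nonconstant affine function on $Z$. After replacing $s$ by $js$, we have
$F_k=F_0\,g/(k+g)$ for a real $g\ne0$. Thus
\[
A_{sk}=\frac k{k+g},\qquad A_{sk+1-2\epsilon}=\frac{k+2g}{k+g},
\]
and all other $A_m$ equal $1$. Positivity forces $g>-\frac12$. These are the
recurrence coefficients of the monic sieved ultraspherical polynomials in
$2\cos x$, of the first kind for $\epsilon=0$ and of the second kind for
$\epsilon=1$. Their orthogonality measure is
$|\sin x|^{2\epsilon}|\sin sx|^{2g}\,dx$ \cite{AAA}. It must be proportional
to $|c(e^{2ix})|^{-2}dx$, which determines the outer function $c$.
\end{proof}

For the last case we use a computation from Refs. \cite[\S10]{Mac} and
\cite[Prop.~3.2]{DMR}, applied to one variable only. Suppose that $1/c$ is
holomorphic on the closed unit disc. For $f\in\Lambda_{r-1}$ put
\[
\Phi_{n,f}=\sum_{i=1}^rz_i^n\,f(z_1,\ldots,\widehat{z_i},\ldots,z_r)
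\prod_{j\ne i}c(z_j/z_i).
\]
Integrating first over $z_1$, we find for $H\in\Lambda_r^{<n}$ that
\begin{equation}\label{perp}
\langle H,\Phi_{n,f}\rangle=\frac1{(r-1)!}\int
\frac{z_1^{-n}H}{\prod_{j>1}c(z_j/z_1)}\,\overline f\,\Delta_{r-1}=0 .
\end{equation}

\begin{proposition}[Rapid Decay]\label{rapid:prp}
If $|a_m|^{1/m}\to0$, then $(1-u)c(u)$ is a polynomial of degree at most two.
If $\mathbf R$ has rank at least three, the degree is at most one.
\end{proposition}
\begin{proof}
By Eq. \eqref{ttr},
$\pi_{m+1}-u\pi_m=\pi_m-u\pi_{m-1}-a_mu\pi_{m-1}$, and $\pi_m$ grows at most
exponentially in $m$ on compact sets. So $\pi_{m+1}-u\pi_m$ converges locally
uniformly in $\mathbb C$, and its limit $(1-u)c(u)$ is entire. Since
$1/c\in H^2$, we can write $c(u)=b(u)/(1-u)^\epsilon$, where
$\epsilon\in\{0,1\}$ and $b=\sum b_ku^k$ is entire without zeros in the closed
unit disc. In particular $\|H\|$ is comparable to the unweighted $L^2$ norm
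of $V^\epsilon H$. Put $\delta_j=\sum_{k\ge j}|b_k|$.

Let $r=3$, or let $r=4$ if the rank is at least three. Let $n\ge1$ and
$p=p_{(n,0,\ldots,0)}$. The function $V^\epsilon\Phi_{n,1}$ is a signed sum of
$r$ terms. The first is
\begin{equation}\label{term}
z_1^{n+(r-1)\epsilon}\,V(z_2,\ldots,z_r)^\epsilon\prod_{j>1}b(z_j/z_1),
\end{equation}
and the others, which arise by permuting the variables, contain no negative
powers of $z_1$. Let $G\in\Lambda_r$ be obtained from $\Phi_{n,1}$ by replacing
$b$ with its Taylor polynomial of degree $n-1+\epsilon$. Then $G$ has degree
$n$ in $z_1$ with leading coefficient $1$, so $G-p\in\Lambda_r^{<n}$. Both $p$
and $\Phi_{n,1}$ are orthogonal to this space. Hence
\[
\|\Phi_{n,1}-p\|\le\|\Phi_{n,1}-G\|\le K\delta_{n+\epsilon},
\]
with $K$ independent of $n$. But $p$ contains no negative powers. So every
coefficient of \eqref{term} that involves a negative power of $z_1$ is bounded
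by a constant times $\delta_{n+\epsilon}$.

Suppose that $b$ is not a polynomial. Take $r=3$, and fix $l\ge3$ with
$b_l\ne0$. The coefficient of $z_1^{1+\epsilon-l}z_2^{n-1+2\epsilon}z_3^l$ in
\eqref{term} is $b_{n-1+\epsilon}b_l-\epsilon b_{n+1}b_{l-1}$. It follows that
$\delta_j\le K'\delta_{j+1}$ for all $j\ge1$, which is impossible for a
transcendental entire function.

So $b$ is a polynomial, say of degree $M$. If $M>\epsilon$, take
$n=M+1-\epsilon$. Then $\delta_{n+\epsilon}=0$, so \eqref{term} contains no
negative power of $z_1$. The lowest power has exponent
$1-(r-2)(M-\epsilon)$. Hence $M-\epsilon\le1$ for $r=3$, and $M>\epsilon$ is
impossible for $r=4$. Since $(1-u)c(u)$ has degree $M+1-\epsilon$, the
proposition follows.
\end{proof}

We can now prove the ``only if'' part of Theorem \ref{class:thm}. Since
$1/c\in H^2$, a $c$-function as in Proposition \ref{rapid:prp} belongs to
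family (III). If the degree is at most one, it belongs to (I) with $q=0$, or
it equals $1$ and belongs to (II).

By Eqs. \eqref{xi} and \eqref{E1},
\[
a_n=A_{n,0}-1+\sum_{j\ge0}(D_{n+1,j}-D_{n,j})
=O\Bigl(\sum_{j\ge n}\sigma_j\Bigr).
\]
So Proposition \ref{rapid:prp} applies if $\sigma_n^{1/n}\to0$. Otherwise
Proposition \ref{pearson:prp} applies. If it lands in one of the cases of
Proposition \ref{van:prp}, then $\xi_N$ vanishes for large $N$, and we apply
its last assertion instead. Three possibilities remain.

The first is Eq. \eqref{P1} with $\kappa=0$. Then $c$ belongs to family (II).

The second is Eq. \eqref{Pq} with $|q|<1$ and $\phi=1-tu$. Then
$c=(tu;q)_\infty/(u;q)_\infty$, and $1/c\in H^2$ forces $|t|<1$ or $t=1$. For
$t=1$ or $t=q$ we get $c=1$ or $c=1/(1-u)$. Otherwise $1/q$ is the only pole
of least modulus of $(1-u)c(u)$. As $c$ has real coefficients, $q$ is real,
and so is $t=1-(1-q)c'(0)$. Thus $c$ belongs to family (I).

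The third is Eq. \eqref{Pq} with $|q|=1$. Conjugating the coefficients and
replacing $u$ by $qu$ gives $(1-qu)c(qu)=\bar\phi(qu)c(u)$. Hence
$\phi(u)\bar\phi(qu)=(1-u)(1-qu)$, so $\phi=1-u$ or $\phi=1-qu$. Accordingly
$c(u)$ or $(1-u)c(u)$ is invariant under $u\mapsto qu$, and is therefore a
function of $u^s$ for some $s\ge2$. Propositions \ref{sieve:prp} and
\ref{rapid:prp} finish the proof.

\section{Orthogonality of the Listed Families}\label{sec7}
It remains to prove the ``if'' part of Theorem \ref{class:thm}. We use
Macdonald's theorem \cite[Thm.~4.1]{Mac} that the Gram-Schmidt polynomials of
family (I) are orthogonal for $0<q,t<1$.

\begin{proposition}[Families (I) and (II)]
The Gram-Schmidt polynomials are orthogonal for every weight function of
family \textup{(I)} or \textup{(II)}.
\end{proposition}
\begin{proof}
All these weight functions have real moments $\int e^\nu\Delta$. Fix
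$\lambda\ne\mu$. By Cramer's rule, the product of
$\langle p_\lambda,p_\mu\rangle$ and two positive Gram determinants is a fixed
polynomial $\Pi$ in the moments. For family (I), $\Pi$ is holomorphic in
$|q|,|t|<1$, so it vanishes identically by Macdonald's theorem.

For $t=q^k$ with $k$ a positive integer, the weight function is
$\prod_{\alpha\in\mathbf R}(e^\alpha;q)_k$. Then $\Pi$ is a polynomial in $q$,
and so it vanishes for all complex $q$. Take $q=e^{2\pi i/s}$, as in Refs.
\cite{AAA,Ug}, and $k=sg+\epsilon$. Then
$(u;q)_k=(1-u)^\epsilon(1-u^s)^g$, which settles family (II) for positive
integers $g$.

Finally, let $g_0$ be any exponent for which the weight function is
integrable. As a function of $g$, $\Pi$ is holomorphic for
$\operatorname{Re}g>g_0$ and continuous up to the boundary, and $K^{-g}\Pi$ is
bounded there for some $K>0$. A bounded holomorphic function on this
half-plane that vanishes at all large integers is zero.
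\end{proof}

\begin{proposition}[Family (III)]
The Gram-Schmidt polynomials are orthogonal for every weight function of
family \textup{(III)}.
\end{proposition}
\begin{proof}
Let $r=3$. Incomparable labels of equal degree have different first parts,
and a label with $\lambda_1-\lambda_3\le1$ is comparable with all labels of its
degree. So it suffices to show that $p_\lambda\perp\Lambda_3^{<N}$ when
$\lambda_1=N\ge2$ and $\lambda_3=0$.

Let $|t_1|,|t_2|<1$. Let $U$ be the space of homogeneous symmetric polynomials
of degree $|\lambda|$ without negative powers. For each partition $\mu$ of
$|\lambda|$ with at most three parts and $\mu_1\ge N$, consider
$\Phi_{\mu_1,f}$, where $f$ is the Schur polynomial of $(\mu_2,\mu_3)$. It lies
in $U$, because the exponent of $z_1$ in the first term of $V\Phi_{\mu_1,f}$ is
at least $\mu_1+2-4\ge0$. By Eq. \eqref{perp} it is orthogonal to
$\Lambda_3^{<N}$. For $t_1=t_2=0$ these functions are distinct Schur
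polynomials, so they are linearly independent for generic parameters. By a
dimension count they then span the orthogonal complement of
$U\cap\Lambda_3^{<N}$ in $U$, which contains $p_\lambda$.

This proves the claim for generic parameters, and the general case follows by
continuity. For $t_1\to1$ one uses dominated convergence and the bound
$|1-u|\le2|1-t_1u|$, valid for $|u|=1$ and $0\le t_1\le1$.
\end{proof}

\bibliographystyle{amsplain}
\begin{thebibliography}{99}

\bibitem{AAA} W. Al-Salam, W.R. Allaway, and R. Askey, \emph{Sieved
ultraspherical polynomials}, Trans. Amer. Math. Soc. \textbf{284} (1984),
39--55.

\bibitem{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4--6},
Hermann, Paris, 1968.

\bibitem{D1} J.F. van Diejen, \emph{Asymptotic analysis of (partially)
orthogonal polynomials associated with root systems}, Internat. Math. Res.
Notices (2003), no. 7, 387--410.

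\bibitem{D2} J.F. van Diejen, \emph{Scattering theory of discrete (pseudo)
Laplacians on a Weyl chamber}, Amer. J. Math. \textbf{127} (2005), 421--458.

\bibitem{DMR} J.F. van Diejen, A.C. de la Maza, and S. Ryom-Hansen,
\emph{Bernstein-Szeg\"o polynomials associated with root systems},
arXiv:0704.3650.

\bibitem{Du} P.L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, New
York, 1970.

\bibitem{HS} G. Heckman and H. Schlichtkrull, \emph{Harmonic Analysis and
Special Functions on Symmetric Spaces}, Academic Press, San Diego, 1994.

\bibitem{HL} H. Helson and D. Lowdenslager, \emph{Prediction theory and Fourier
series in several variables}, Acta Math. \textbf{99} (1958), 165--202.

\bibitem{Ke} S.V. Kerov, \emph{Generalized Hall-Littlewood symmetric functions
and orthogonal polynomials}, in: Representation Theory and Dynamical Systems,
Adv. Soviet Math. \textbf{9}, Amer. Math. Soc., 1992, 67--94.

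\bibitem{Ko} T.H. Koornwinder, \emph{Askey-Wilson polynomials for root systems
of type $BC$}, Contemp. Math. \textbf{138} (1992), 189--204.

\bibitem{Mac} I.G. Macdonald, \emph{Orthogonal polynomials associated with root
systems}, S\'em. Lothar. Combin. \textbf{45} (2000/01), Art. B45a.

\bibitem{Ru} S.N.M. Ruijsenaars, \emph{Factorized weight functions vs.
factorized scattering}, Comm. Math. Phys. \textbf{228} (2002), 467--494.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., Amer. Math.
Soc., Providence, RI, 1975.

\bibitem{Ug} D. Uglov, \emph{Yangian Gelfand-Zetlin bases,
$\mathfrak{gl}_N$-Jack polynomials and computation of dynamical correlation
functions in the spin Calogero-Sutherland model}, Comm. Math. Phys.
\textbf{191} (1998), 663--696.

\end{thebibliography}

\end{document}
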